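\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\sAn}{\mathrm{sAn}}
\newcommand{\cAn}{\mathrm{cAn}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\core}{core}

\title{The cubical Rezk nerve is fully faithful on higher categories}
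\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equivalence between categories and complete Segal animae to all dimensions: complete Segal cubical animae, without markings, are equivalent to coinductive $(\infty,\infty)$-categories. In particular, one nerve embeds $(\infty,n)$-categories into cubical animae for every $n$. Connections can be omitted if and only if $n\leq 2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\square$ for the category of the posets $[1]^k$ whose morphisms are generated, under composition and products, by the two maps $[0]\to[1]$, the map $[1]\to[0]$ and the \emph{connections} $\wedge,\vee\colon[1]^2\to[1]$. Replacing the cartesian product by the Gray tensor product turns $[1]^k$ into the lax cube $I^k=[1]^{\otimes k}$ and defines a monoidal functor $\square\to\Cat_\omega$.%
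\footnote{We say ``$n$-category'' for $(\infty,n)$-category and ``anima'' for $\infty$-groupoid. The category $\Cat_\omega$ of $\omega$-categories is the limit of the categories $\Cat_n$ along the functors that discard non-invertible cells.}
It extends to an adjunction
\[\ac\colon \cAn \rightleftarrows \Cat_\omega \,:\! \N, \qquad \N_k(C)=\Hom(I^k,C),\]
where $\cAn=\Fun(\square^\op,\An)$, and $\ac$ is monoidal for Day convolution. We call $\N$ the cubical Rezk nerve. Our main result is the following.

\begin{thm*}
The restriction
\[\N\colon \Cat_\omega^{\mathrm{coind}}\longrightarrow \cAn\]
to coinductive $\omega$-categories is fully faithful, and a cubical anima lies in its essential image if and only if it is complete Segal. In particular, $\N$ is fully faithful on $\Cat_n$ for every finite $n$.

If the connections are omitted from $\square$, then $\N$ is fully faithful on $\Cat_n$ if and only if $n\leq 2$.
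\end{thm*}

Two terms need explaining. The nerve $\N[m]$ is the cubical set of monotone maps $[1]^k\to[m]$, and a cubical anima $X$ gives rise to simplicial animae
\[X^{p,q}=\Hom(\square^p\otimes \N[-]\otimes\square^q,X),\qquad p,q\geq 0.\]
We call $X$ \emph{complete Segal} if each $X^{p,q}$ is a complete Segal anima and the map $X^{p,q}_1\to X_{p+1+q}$ induced by $\square^1\to\N[1]$ is an equivalence. Thus, in each direction, the cubes of $X$ are the arrows of a category.

Next, let $\tau_n\colon\Cat_\omega\to\Cat_n$ invert the cells above dimension $n$, and call $E$ \emph{acyclic} if $\tau_nE\simeq[0]$ for all $n$. An $\omega$-category $C$ is \emph{coinductive} if every functor from an acyclic $\omega$-category to $C$, or to an iterated hom of $C$, inverts all cells. Every $n$-category has this property. It rephrases the condition, called coinductive completeness in \cite[Section 5]{ORW}, that coinductively invertible cells be invertible: all cells of an acyclic $\omega$-category are coinductively invertible, and the walking coinductive isomorphism is acyclic.

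The one-dimensional prototype of the theorem says that the Rezk nerve $C\mapsto\Hom([-],C)$ identifies categories with complete Segal animae. This goes back to Rezk \cite{Rez01} and Joyal and Tierney \cite{JT}, and Hebestreit and Steinebrunner gave a model-independent proof in \cite{HS}. We use it as an input. A change of shapes is unavoidable in higher dimensions: a fully faithful extension $F\colon\Cat_2\to\sAn$ of the Rezk nerve would satisfy $F(C)\simeq\Hom([-],C)$ by the Yoneda lemma, and so could not see non-invertible $2$-cells.

Earlier nerve theorems for higher categories are of three kinds. Iterated Segal animae use a separate simplicial direction for each dimension \cite{BSP}. Other results use a \emph{full} subcategory of $\Cat_\omega$, such as $\Theta_n$ \cite{Rez10} or the lax grids \cite{KN}. Closest to our theorem among these, Campion proved that the full subcategory on the $I^k$ is dense \cite{Cam22}, and Gepner and Heine described the image of the resulting nerve \cite{GH}. There all pasting operations are among the structure maps, and no coinductivity is needed. Finally, comical sets use only the elementary cubical operators, but need a marking to record the cubes with invertible top cell \cite{CKM,DKM,Doh,Lou22}. Unmarked cubical sets were known to model $1$-categories \cite{DKLS,Doh}, whereas Chanavat and Hadzihasanovic remark in \cite{CH} that they know of no expectation of this for $n$-categories. Our theorem shows that for cubical animae with connections neither markings nor pasting operations are needed. It may be read as a weak form of the theorem of Al-Agl, Brown and Steiner \cite{ABS}, in which having compositions becomes a property.

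The proof has two independent halves. In Section~\ref{sec:ac} we determine which $\omega$-categories have a complete Segal nerve, and this is where connections are used. In Section~\ref{sec:rec} we recover an $\omega$-category from a complete Segal cubical anima. This passes through a multisimplicial nerve theorem for $m$-categories, Theorem~\ref{multi}, whose case $m=1$ is the theorem of \cite{HS}.

\section{Recollections on higher categories and cubes}

We write $C(x,y)$ for the $\omega$-category of morphisms from $x$ to $y$, and count $C$ among its own iterated homs. The unit $C\to\tau_nC$ is essentially surjective, and $(\tau_nC)(x,y)\simeq\tau_{n-1}(C(x,y))$ for $n\geq1$. The inclusion $\Cat_n\subset\Cat_\omega$ also has a right adjoint, the $n$-core. Its counit is a monomorphism, through which a functor factors if and only if it inverts all cells above dimension $n$.

We need the following facts about the Gray tensor product; see \cite{Cam23} and \cite[Section 1]{Lou25}, as well as \cite[Proposition 2.3.1.10]{Lou24} for (G3) and \cite{Ste,GH} for (G4).

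\begin{enumerate}
\item[(G1)] It is a monoidal structure on $\Cat_\omega$ with unit $[0]$ which preserves colimits in each variable and takes $\Cat_m\times\Cat_n$ to $\Cat_{m+n}$. Reversing all even-dimensional cells, or all odd-dimensional cells, reverses the order of the factors. The maps inverted by $\tau_n$ are stable under $\otimes$, and $\tau_1$ takes $\otimes$ to $\times$. The products $[k_1]\otimes\dots\otimes[k_r]$ are gaunt and agree with the strict Gray products.
\item[(G2)] The pushout
\[[k](A)=(A\otimes[k])\sqcup_{A\otimes\Ob[k]}\Ob[k]\]
is, naturally in $A$ and $[k]$, the $\omega$-category with objects $0,\dots,k$ and homs $A^{j-i}$ for $i\leq j$. We put $\Sigma A=[1](A)$, $D_j=\Sigma^j[0]$ and $\partial D_j=\Sigma^j\emptyset$.
\item[(G3)] Naturally in $A$, the cylinder $\Sigma A\otimes[1]$ is the colimit of
\[[1]\vee\Sigma A\leftarrow\Sigma(A\otimes\{0\})\to\Sigma(A\otimes[1])\leftarrow\Sigma(A\otimes\{1\})\to\Sigma A\vee[1].\]
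\item[(G4)] The cube $I^k$ is freely generated by its faces, which we write as words in $0,1,e$. The map $\ac(\partial\square^k)\to I^k$ is a pushout of $\partial D_k\to D_k$, attaching the \emph{top cell} $e\cdots e$. For $j<k$ let $a_j$ and $b_j$ be the $j$-dimensional source and target of the top cell. The $j$-dimensional generators occurring in $a_j$ are the words with $j$ letters $e$ in which each remaining letter is the parity of the number of $e$'s preceding it. For $b_j$ one exchanges $0$ and $1$.
\end{enumerate}

By a \emph{left} or \emph{right transformation} $h\colon F\Rightarrow F'$ of functors $C\to D$ we mean a functor $[1]\otimes C\to D$ or $C\otimes[1]\to D$, respectively, with ends $F$ and $F'$. It has components $h_x\colon Fx\to F'x$, and transformations of the same side can be composed. From (G3) and its dual we read off:

\begin{obs}\label{homs}
A left transformation $h\colon F\Rightarrow F'$ induces a left transformation
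\[h_y\circ F(-)\Longrightarrow F'(-)\circ h_x\]
of functors $C(x,y)\to D(Fx,F'y)$. A right transformation induces a right transformation in the opposite direction. Both constructions are natural, so they apply equally to diagrams of $\omega$-categories.
\end{obs}

\begin{lem}\label{extreme}
Let $j<k$. A $(j+1)$-cell of $I^k$ with target $a_j$, or with source $b_j$, is an identity.
\end{lem}

\begin{proof}
A non-identity $(j+1)$-cell is a composite of whiskered generators of dimension $j+1$. If $w$ is the last of these, then the target of the cell contains the word obtained by replacing the first $e$ of $w$ by $1$. This word has a $1$ which is preceded by no $e$, so it does not occur in $a_j$. The argument for $b_j$ is symmetric.
\end{proof}

We turn to cubical animae. With or without connections, $\square$ is an Eilenberg--Zilber category, see \cite{DKLS,Doh}. So every inclusion of cubical sets is obtained by attaching cubes along their boundaries. These pushouts are also pushouts in $\cAn$, and by skeletal induction cubical sets are closed under Day convolution in $\cAn$.

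For a poset $P$, the nerve $\N P$ is the cubical set of monotone maps $[1]^k\to P$ by (G1), and taking products of such maps gives a lax monoidal structure $\N P\otimes\N Q\to\N(P\times Q)$. In particular, a monotone map $h\colon[1]\times P\to Q$ induces a left transformation of functors $\ac\N P\to\ac\N Q$, whose component at $x$ is the edge $h(-,x)$. Likewise a map $P\times[1]\to Q$ induces a right transformation.

\begin{obs}\label{ordered}
Consider a monotone map $f\colon\prod_s[k_s]\to\prod_t[l_t]$ between products over finite linear orders. Call it \emph{ordered} if $s<s'$ whenever $t<t'$, the component $f_t$ depends on $x_s$, and $f_{t'}$ depends on $x_{s'}$. Ordered maps are closed under composition and products, so they include the morphisms of $\square$. An ordered map induces maps
\[\bigotimes_s[k_s]\longrightarrow\bigotimes_t[l_t]\qquad\text{and}\qquad\bigotimes_s\N[k_s]\longrightarrow\bigotimes_t\N[l_t]:\]
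discard the unused variables, pass from the tensor product to the cartesian product in the group of variables on which $f_t$ depends, and apply $f_t$. The result does not change if the groups are enlarged while remaining disjoint and in order, so the construction is compatible with composition. No further coherence is needed, as all objects involved are gaunt or are cubical sets.
\end{obs}

Call a map of cubical animae a \emph{Segal equivalence} if every complete Segal cubical anima is local for it, and define \emph{coinductive equivalences} of $\omega$-categories in the same way.

\begin{obs}\label{spine}
The complete Segal cubical animae are by definition the local objects for a set of maps which is stable under tensoring with cubes. So if $X$ is complete Segal, then so is $\Hom(K\otimes\square^-\otimes K',X)$ for all $K,K'\in\cAn$, and Segal equivalences are stable under $\otimes$. The spine inclusion $\square^1\vee\dots\vee\square^1\to\N[m]$ is a Segal equivalence, and $\ac$ takes it to a section of the counit $\epsilon_m\colon\ac\N[m]\to[m]$.
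\end{obs}

\begin{lem}\label{ideal}
Coinductive equivalences are stable under $I^p\otimes-\otimes I^q$.
\end{lem}

\begin{proof}
The coinductive $\omega$-categories are those local for the maps $u\colon\Sigma^jE\to D_j$ with $E$ acyclic. They are closed under taking homs and duals, so coinductive equivalences are closed under $\Sigma$ and dualities, as well as under colimits. By duality and adjunction it is enough to show that $u\otimes[1]$ is a coinductive equivalence for the maps $u$ above. For $j=0$ it factors as $E\otimes[1]\to\Sigma E\to[1]$, and the first map is a pushout of two copies of $E\to[0]$ by (G2). The step from $j$ to $j+1$ follows from (G3).
\end{proof}

\section{The categories associated to nerves of posets}\label{sec:ac}

The $\omega$-category $\ac\N[m]$ has a free generator for every non-degenerate monotone map $[1]^k\to[m]$. A marking would declare those of dimension at least two to be invertible. The aim of this section is to show that each truncation inverts them anyway.

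\begin{prop}\label{key}
The counit $\epsilon_m\colon\ac\N[m]\to[m]$ is inverted by $\tau_n$ for all $m,n\geq0$.
\end{prop}

We begin with the case $n=1$, which does not need connections.

\begin{lem}\label{dimone}
The functor $\tau_1\ac\N[m]\to[m]$ is an equivalence.
\end{lem}

\begin{proof}
Every object of $A=\tau_1\ac\N[m]$ comes from an element of $[m]$, and the functor to $[m]$ shows that $A(x,y)$ is empty for $x>y$. Let $x\leq y$. The inequality $\id\leq x\vee-$ induces a natural transformation $\id\Rightarrow\rho$ on $A$ whose components at $x$ and $y$ are identities, so $\rho$ acts as the identity on $A(x,y)$. But $\rho$ factors through $A'=\tau_1\ac\N\{x,\dots,m\}$. There the inequality $\const_x\leq\id$ induces a transformation with identity component at $x$, so $x$ is initial in $A'$. Hence $A(x,y)$ is a retract of a contractible anima.
\end{proof}

\subsection{Contracting the tautological cube}

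Fix $k$ and let $\eta\colon I^k\to\ac\N([1]^k)$ be the tautological cube, given by the identity of $[1]^k$. We also write $a_j$ and $b_j$ for their images under $\eta$. Put $\eta_0=\eta$, and let $\eta_{j+1}$ be the functor that $\eta_j$ induces on the homs from $a_j$ to $b_j$. We write $\eta_j\colon K_j\to H_j$, so that $a_j$ and $b_j$ are objects of $K_j$.

Regard $\eta_j$ as an object of the arrow category of $\Cat_\omega$. For $x\in K_j$, a \emph{contraction from} $x$ is a transformation $\const_x\Rightarrow\id$ of this object, that is, a compatible pair of such transformations on $K_j$ and $H_j$. A \emph{contraction to} $x$ is a transformation $\id\Rightarrow\const_x$. Either can be left or right. For $j<k$, Lemma~\ref{extreme} shows that the component at $a_j$ of a contraction from $x$ is an identity, and in particular $x=a_j$. Likewise a contraction to $x$ has $x=b_j$ and an identity component there. Iterated contractions of this kind are familiar from the strict theory of orientals, see \cite{ALM}.

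\begin{lem}\label{contract}
For $0\leq j<k$ the functor $\eta_j$ has left and right contractions from $a_j$, and left and right contractions to $b_j$.
\end{lem}

\begin{proof}
For $1\leq i\leq k$ consider the monotone map
\[[1]\times[1]^k\longrightarrow[1]^k,\qquad(t,x)\longmapsto(0,\dots,0,t\wedge x_i,x_{i+1},\dots,x_k).\]
It induces a left transformation on $\ac\N([1]^k)$. It also belongs to $\square$, because $t$ and $x_i$ become adjacent once $x_1,\dots,x_{i-1}$ are discarded. So it induces a compatible left transformation on $I^k$. The composite of these $k$ transformations is a left contraction of $\eta_0$ from $a_0$. The other three contractions are obtained by replacing $(0,\wedge)$ by $(1,\vee)$, by reversing the order of all coordinates, and by doing both.

Now suppose the claim holds for some $j<k-1$, and apply Observation~\ref{homs} to the homs from $a_j$ to $b_j$. As the components at their centres are identities, the two contractions from $a_j$ give a left contraction of $\eta_{j+1}$ from some object and a right contraction to some object. The two contractions to $b_j$ give a left contraction to some object and a right contraction from some object. As noted above, these objects must be $a_{j+1}$ and $b_{j+1}$, as appropriate.
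\end{proof}

\begin{cor}\label{initial}
Let $0\leq j<k$.
\begin{enumerate}
\item In the category $\tau_1H_j$ the object $a_j$ is initial and $b_j$ is terminal.
\item Every endomorphism $g$ of $a_j$ in $H_j$ admits a cell $g\to\id$, and every endomorphism $g$ of $b_j$ admits a cell $\id\to g$.
\end{enumerate}
\end{cor}

\begin{proof}
The contractions induce natural transformations $\const_{a_j}\Rightarrow\id\Rightarrow\const_{b_j}$ on $\tau_1H_j$ with identity components at $a_j$ and $b_j$, respectively. This proves (1). For (2) apply Observation~\ref{homs} to the two right contractions, with $x=y=a_j$ and $x=y=b_j$.
\end{proof}

\begin{lem}\label{invertible}
For $k\geq2$ the top cell of the tautological cube is invertible in $\tau_k\ac\N([1]^k)$.
\end{lem}

\begin{proof}
We have to invert a morphism $a_{k-1}\to b_{k-1}$ in $\tau_1H_{k-1}$. It goes from an initial to a terminal object, so it is enough to find any $k$-cell $b_{k-1}\to a_{k-1}$ in $\ac\N([1]^k)$. We construct one by induction. For $k=2$ we take the top cell of the transposed square.

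Let $k\geq3$. Say that a $(k-1)$-cell $f\colon x\to y$ of an $\omega$-category is \emph{split} if there are a $(k-1)$-cell $f'\colon y\to x$ and a $k$-cell $\id_y\to f\circ f'$. Split cells are preserved by functors, and hence by whiskering. They are closed under composition, by means of $\id\to gg'\to gff'g'$. The top cell of the tautological $(k-1)$-cube is split: the induction hypothesis provides $f'$, and Corollary~\ref{initial}(2) for that cube provides the $k$-cell. Therefore the top cell of every $(k-1)$-cube in the nerve of a poset is split.

Now $f=a_{k-1}\colon a_{k-2}\to b_{k-2}$ is a composite of whiskered top cells of $(k-1)$-dimensional faces, so it is split in $\ac\N([1]^k)$. We obtain $k$-cells
\[b_{k-1}\longrightarrow f\circ f'\circ b_{k-1}\longrightarrow f=a_{k-1},\]
the second by applying Corollary~\ref{initial}(2) to the endomorphism $f'\circ b_{k-1}$ of $a_{k-2}$.
\end{proof}

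\begin{proof}[Proof of Proposition~\ref{key}]
Let $k\geq2$ and consider a functor from $\ac\N[m]$ to a $k$-category $C$. Every $k$-cube of $\N[m]$ is an image of the tautological one, so its top cell becomes invertible in $C$. Since lax cubes are generated by their faces, every cube of $\N[m]$, of any dimension, is then mapped into the $(k-1)$-core of $C$. So is their colimit $\ac\N[m]$. Thus $\tau_k\ac\N[m]\simeq\tau_{k-1}\ac\N[m]$, and we conclude by Lemma~\ref{dimone}.
\end{proof}

\subsection{Complete Segal nerves}

\begin{cor}\label{coind}
An $\omega$-category $C$ is coinductive if and only if $\N C$ is complete Segal.
\end{cor}

\begin{proof}
By Proposition~\ref{key} the non-empty homs of $\ac\N[m]$ are acyclic. So a functor from $\ac\N[m]$ to a coinductive $\omega$-category lands in the $1$-core, and factors uniquely through $\tau_1\ac\N[m]\simeq[m]$. Hence $\epsilon_m$ is a coinductive equivalence. If $C$ is coinductive, Lemma~\ref{ideal} now gives
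\[(\N C)^{p,q}\simeq\Hom(I^p\otimes[-]\otimes I^q,C).\]
This is the Rezk nerve of the $1$-core of an internal hom, and its anima of $1$-simplices is $\N_{p+1+q}(C)$. So $\N C$ is complete Segal.

Conversely, suppose that $\N C$ is complete Segal. By Observation~\ref{spine}, $C$ is local for all the maps $\epsilon_2\otimes I^q$, and hence by (G2) for all $\Sigma^j\epsilon_2$. So every functor from $\ac\N[2]$ to an iterated hom $H$ of $C$ factors through $[2]$. Let $E$ be acyclic and consider a functor $E\to H$. As $\tau_1E\simeq[0]$, it suffices to show that it inverts the cells of dimension at least two. The iterated homs of $E$ are again acyclic, so after changing $E$ and $H$ we need only treat a $2$-cell $f$.

Let $T\subset\N[2]$ be generated by the square with values $0,0,1,2$ at $00,01,10,11$. Then $\ac T$ is the free lax triangle, so there is a functor $\ac T\to E$ taking the edge $1\to2$ to an identity and the $2$-cell to $f$. All iterated homs of $E$ are non-empty, so every functor $\partial D_j\to E$ extends to $D_j$. By (G4) our functor therefore extends to $\ac\N[2]$. Its composite with $E\to H$ factors through $[2]$, so $f$ becomes invertible in $H$.
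\end{proof}

\section{The reconstruction of a category from its cubes}\label{sec:rec}

Everything in this section holds with or without connections.

\subsection{The multisimplicial nerve}

For a linear order $S$ with $m\geq1$ elements consider
\[\Sq^S\colon\Cat_m\longrightarrow\PSh(\Delta^S),\qquad\Sq^S(C)_{(k_s)}=\Hom\Big(\bigotimes_{s\in S}[k_s],C\Big).\]
We also write $\Sq^m$ for it. By a double category we mean a bisimplicial anima that is complete Segal in each variable. A horizontal arrow $f$ and a vertical arrow $g$ from $x$ to $y$ are \emph{companions} if there are a square bounded by $f$, $g$ and two identities of $x$, and a square bounded by $f$, $g$ and two identities of $y$, whose two composites are the identity squares of $f$ and $g$. We say that a double category \emph{has companions} if every arrow, of either direction, belongs to such a pair.

\begin{thm}\label{multi}
The functor $\Sq^m$ is fully faithful. An $m$-fold simplicial anima lies in its essential image if and only if it is complete Segal in each variable and every double category obtained by fixing all but two adjacent variables has companions.
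\end{thm}

We take the first two cases as known. For $m=1$ this is the theorem of \cite{HS}. For $m=2$ it was stated by Gaitsgory and Rozenblyum \cite[Chapter 10, Theorems 4.1.3 and 5.2.3]{GR}. Full faithfulness in that case was proved by Abell\'an \cite{Abe}, and the image was identified by Loubaton \cite[Proposition 3.4.23]{Lou25}; see also \cite{LR}.

For the induction we recall Barwick's description of $\Cat_{m+1}$, see \cite{BSP,Hau}. Let $\mathcal P_m\subset\Fun(\Delta^\op,\Cat_m)$ consist of those $Y$ for which $Y_0$ is an anima. The inclusion has a right adjoint $Y\mapsto Y'$, where
\[Y'_k=Y_k\times_{Y_0^{k+1}}\core(Y_0)^{k+1}.\]
Let $G\colon\Fun(\Delta^\op,\Cat_m)\to\Cat_{m+1}$ be the colimit-preserving functor with $G(A\times\Delta^k)=A\otimes[k]$. In view of (G2), the description says that $G|_{\mathcal P_m}$ has a fully faithful right adjoint, whose image consists of the Segal objects with complete levelwise core. Its iterated form says that the functor $\delta_m\colon\Delta^m\to\Cat_m$ given by $\delta_0=[0]$ and $\delta_m(k_1,\dots,k_m)=[k_1](\delta_{m-1}(k_2,\dots,k_m))$ is dense.

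\begin{proof}[Proof of Theorem~\ref{multi}]
Assume the theorem up to some $m\geq2$, and let $\mathcal C\subset\PSh(\Delta^{m+1})$ be the claimed image of $\Sq^{m+1}$. By induction, $\mathcal C$ is the reflective subcategory of $\Fun(\Delta^\op,\Cat_m)$ formed by those $Y$ for which
\begin{equation}\label{pair}
([j],[k])\longmapsto\Hom(H\otimes[j],Y_k)
\end{equation}
lies in the image of $\Sq^2$ whenever $H=[k_1]\otimes\dots\otimes[k_{m-1}]$. Such $H$ generate $\Cat_{m-1}$ under colimits, so the same then holds for all $H\in\Cat_{m-1}$. Write $\lambda$ for the reflection onto $\mathcal C$.

The functor $\Sq^{m+1}$ takes values in $\mathcal C$, by the two-dimensional case applied to $2$-cores of internal homs. So $G\simeq\bar G\lambda$, and we must show that $\bar G\colon\mathcal C\to\Cat_{m+1}$ is an equivalence. For $Y\in\mathcal C$ the object $Y'$ is Segal and has complete core. Hence there is a colimit-preserving functor $\Phi\colon\Cat_{m+1}\to\mathcal C$ with $\Phi G\simeq\lambda$ on $\mathcal P_m$, and it satisfies $\bar G\Phi\simeq\id$.

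It remains to identify $\Phi\bar G$ with the identity, which we may do after restriction along a dense functor. We use $\lambda D\colon\Delta^{m-1}\times\Delta\times\Delta\to\mathcal C$, where
\[D(H,j,k)=[j](H)\times\Delta^k\]
and $H$ runs through the diagram $\delta_{m-1}$. It is enough to find a diagram $W$ in $\mathcal P_m$ with $\lambda W\simeq\lambda D$, since then $\Phi\bar G\lambda D\simeq\Phi GW\simeq\lambda W\simeq\lambda D$.

Consider the simplicial $1$-categories
\[V=\Ob[j]\times\Delta^k,\qquad B=[j]\times\Delta^k,\qquad Z=\Sq^2([j]\otimes[k]).\]
The unit $B\to Z$ and the map $Z'\to Z$ are inverted by the left adjoint of $\Sq^2$, because both $\Sq^2$ and $(\Sq^2)'$ are fully faithful. By the condition on \eqref{pair} they are therefore inverted by $\lambda(H\otimes-)$. As $V$ lies in $\mathcal P_1$, the map $V\to Z$ lifts naturally to $Z'$. By (G2) we have $D=(H\otimes B)\sqcup_{H\otimes V}V$, so $\lambda D\simeq\lambda W$ for
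\[W=(H\otimes Z')\sqcup_{H\otimes V}V,\]
naturally in $(H,j,k)$. Finally $V_0=\Ob[j]\times\Ob[k]=Z'_0$. So $W_0\simeq V_0$ is a set, and $W$ lies in $\mathcal P_m$.
\end{proof}

\begin{rem}
Theorem~\ref{multi} is close to Loubaton's effectivity theorem \cite{Lou25}, which treats simplicial $m$-categories in terms of companions for cells of all dimensions. We need the form above, whose conditions involve only two adjacent directions at a time. The passage from $D$ to $W$ is a coherent version of the folding operations of \cite{ABS}.
\end{rem}

\subsection{The cube category as a localisation}

A multisimplicial anima has a different kind of edge for each of its directions, while a cubical anima has only one. To compare them we label the coordinates of cubes by sets of directions. We index the directions by $\Q$, so that there is always room for a new label.

A \emph{labelling} of $[1]^k$ is a tuple $\mathbf S=(S_1<\dots<S_k)$ of non-empty finite subsets of $\Q$, each lying entirely below the next. Let $\mathcal L$ be the category of labelled cubes in which a morphism $\mathbf S\to\mathbf T$ is a morphism $f$ of $\square$ such that $S_i\subset T_j$ whenever $f_j$ depends on $x_i$.

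\begin{lem}\label{labels}
The forgetful functor $\mathcal L\to\square$ is a localisation.
\end{lem}

\begin{proof}
Let $w$ consist of the morphisms over identities. By a theorem of Mazel-Gee \cite{MG}, see also \cite{AC}, $\mathcal L[w^{-1}]$ is the category associated to the simplicial anima $[r]\mapsto|\Fun([r],\mathcal L)^w|$, where the superscript restricts to transformations with components in $w$. It thus suffices to show that for every chain of $r$ morphisms in $\square$ the poset of its lifts to $\mathcal L$, ordered by inclusion of labels, is weakly contractible.

We choose the labels one at a time, going through the cubes in order and through the coordinates of each cube from left to right. Suppose that we have reached the $j$-th label of $\mathbf T$, and that the preceding morphism is $f\colon\mathbf S\to\mathbf T$. Let $T_l^0$ be the union of the $S_i$ for which $f_l$ depends on $x_i$; for the first cube put $T^0_l=\emptyset$. The non-empty sets among the $T_l^0$ are in increasing order, since $f$ is ordered. The possible choices of $T_j$ are the non-empty finite sets which contain $T_j^0$, lie above $T_{j-1}$ if $j>1$, and lie below $T_l^0$ for all $l>j$. Such sets exist because $\Q$ is dense and has no endpoints, and they are closed under unions. So they form a weakly contractible poset.

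Moreover, a choice of $T_j$ remains possible when earlier labels are shrunk. Hence, for the map $\pi$ that forgets $T_j$ and any choice $c$ of the earlier labels, the poset $c/\pi$ deforms onto the fibre over $c$ by $(c',T_j)\mapsto(c,T_j)$. By Quillen's Theorem~A, $\pi$ is a weak equivalence. The claim follows by induction on the number of labels.
\end{proof}

\begin{prop}\label{reconstruct}
The functor $\N$ restricts to an equivalence from the $\omega$-categories with complete Segal nerve to the complete Segal cubical animae.
\end{prop}

\begin{proof}
Let $\Delta^{(\Q)}$ be the category of families $([k_s])_{s\in\Q}$ with almost all $k_s=0$. It is the union of the $\Delta^S$ over the non-empty finite sets $S\subset\Q$. Extending $\bigotimes_s[k_s]$ and $\bigotimes_s\N[k_s]$ by colimits gives functors
\[\Gamma\colon\PSh(\Delta^{(\Q)})\longrightarrow\Cat_\omega\qquad\text{and}\qquad\Psi\colon\PSh(\Delta^{(\Q)})\longrightarrow\cAn.\]
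The right adjoint of $\Gamma$ is the limit of the functors $\Sq^S$. So it is fully faithful, and its image consists of the presheaves whose restrictions to all $\Delta^S$ satisfy the conditions of Theorem~\ref{multi}.

We claim that $\Hom(\Psi-,X)$ is such a presheaf if $X$ is complete Segal. By Observation~\ref{spine} it is complete Segal in each variable, and fixing all but two adjacent variables of $S$ gives a double category
\[Y_{j,k}=\Hom(\N[j]\otimes\N[k],\widetilde X)\]
with $\widetilde X$ complete Segal. An arrow of $Y$, of either direction, is a map $f\colon\N[1]\to\widetilde X$. Every monotone map $[j]\times[k]\to[1]$ is ordered, so $f$ induces a map $\Sq^2([1])\to Y$. It takes the two non-identity arrows of $\Sq^2([1])$, which are companions, to the two copies of $f$. This proves the claim. We obtain a functor $U$ from complete Segal cubical animae to $\Cat_\omega$, with a natural equivalence
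\begin{equation}\label{defU}
\Hom(\Psi-,X)\simeq\Hom(\Gamma-,UX).
\end{equation}

Suppose that $\N C$ is complete Segal. The counits induce a natural map
\[\Hom\Big(\bigotimes_s[k_s],C\Big)\longrightarrow\Hom\Big(\bigotimes_s\N[k_s],\N C\Big).\]
By Observation~\ref{spine} it is a section of an equivalence, namely the restriction to the tensor product of the spines. So $U\N C\simeq C$, naturally in $C$.

It remains to construct a natural equivalence $X\simeq\N UX$. For a labelling $\mathbf S$ of $[1]^k$ let $J_{\mathbf S}$ be the presheaf on $\Delta^{(\Q)}$ of those monotone maps $\prod_s[k_s]\to[1]^k$ whose $i$-th component depends only on variables in $S_i$. Postcomposition makes $J$ a functor on $\mathcal L$. The elements of $J_{\mathbf S}$ are ordered maps, so Observation~\ref{ordered} provides maps
\[\Gamma J_{\mathbf S}\longrightarrow I^k\qquad\text{and}\qquad\Psi J_{\mathbf S}\longrightarrow(\N[1])^{\otimes k}\longleftarrow\square^k,\]
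natural in $\mathbf S\in\mathcal L$. We claim that the first is an equivalence and the other two are Segal equivalences.

For the last map this is Observation~\ref{spine}. The presheaf $J_{\mathbf S}$ is the left Kan extension of the external product of the $\Sq^{S_i}([1])$, and $\Gamma$ and $\Psi$ turn this external product into a tensor product. For the first two maps we may therefore assume that $\mathbf S$ is a single set $S$. Then $\Gamma J_S\to[1]$ is the counit for $\Sq^S$, which is an equivalence by Theorem~\ref{multi}. In particular, for $s\in S$ the inclusion $J_{\{s\}}\to J_S$ is inverted by $\Gamma$. By \eqref{defU}, $\Psi$ takes it to a Segal equivalence $\N[1]=\Psi J_{\{s\}}\to\Psi J_S$. This is a section of the second map, which proves the claim.

For complete Segal $X$ we now have
\[X_k\simeq\Hom(\Psi J_{\mathbf S},X)\simeq\Hom(\Gamma J_{\mathbf S},UX)\simeq\N_k(UX),\]
naturally in $X$ and in $\mathbf S\in\mathcal L$. By Lemma~\ref{labels} restriction along $\mathcal L\to\square$ is fully faithful, so this descends to a natural equivalence $X\simeq\N UX$. In particular $UX$ has complete Segal nerve, and $U$ is the required inverse.
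\end{proof}

\section{Proof of the main result}

We still have to see what happens without connections. In the next two lemmas $\square$ is generated by faces and degeneracies only, and $\ac$ and $\N$ are understood accordingly. A cube in the nerve of a poset is then non-degenerate exactly if it depends on all of its variables.

\begin{lem}\label{two}
Without connections, $\N$ is fully faithful on $\Cat_2$.
\end{lem}

\begin{proof}
We first reprove Lemma~\ref{invertible} for $k=2$. After applying $\tau_2$, a $3$-cube with coordinates $x,y,z$ identifies the composite of its whiskered faces $x=0$, $y=1$, $z=0$, in this order, with that of $z=1$, $y=0$, $x=1$. Let $\gamma$ and $\gamma'$ be the top cells of the squares $\wedge$ and $\vee$ in $\N[1]$. The cube $y\wedge(x\vee z)$ gives $\gamma\gamma'\gamma\simeq\id$, so $\gamma$ is invertible.

Let $u$ and $u^t$ be the top cells of the tautological square in $[1]^2$ and of its transpose. The cube $(x\wedge z,y)$ has these squares as its faces $z=1$ and $x=1$, both whiskered only by identities. Its other faces are degenerate or are images of $\wedge$. So $u^t\circ v\circ u$ is invertible for some $v$. Thus $u$ has a left inverse and $u^t$ has a right inverse. The flip of $[1]^2$ exchanges $u$ and $u^t$, so $u$ is invertible.

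The proof of Proposition~\ref{key} now shows that $\tau_2$ inverts $\epsilon_m$, and by (G1) it inverts $I^p\otimes\epsilon_m\otimes I^q$. As in Corollary~\ref{coind}, the nerve of every $2$-category is therefore complete Segal, and Proposition~\ref{reconstruct} applies.
\end{proof}

\begin{lem}\label{three}
Without connections, $\N$ is not fully faithful on $\Cat_3$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the full subcategory of $\mathbb F_2$-vector spaces on $0$ and $\mathbb F_2$. The tensor product makes it a strictly commutative monoid in categories. Its double delooping $C$ is a gaunt $3$-category with a single object and a single $1$-cell, whose $2$-cells and $3$-cells are the objects and morphisms of $\mathcal A$. There is just one functor $[1]\to C$, so it suffices to construct a non-constant map $\N[1]\to\N C$.

We do so by skeletal induction, using (G4). Send the top cell of every non-degenerate square to $0$, and that of every non-degenerate $3$-cube to the zero morphism with the prescribed source and target. This extends to all of $\N[1]$ provided that the source and target of every non-degenerate $4$-cube $f$ receive the same $3$-cell. Zero morphisms, including $\id_0$, are absorbing for composition and tensor product. So both receive the zero morphism as soon as both contain a face that depends on at least two variables.

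The source of $f$ consists of the four faces through $w=0101$, and the target of those through $w=1010$. Suppose that, for one of these $w$, each face through $w$ is constant or a coordinate function. Any two directions are free in a common such face, so $f$ changes its value along at most one edge at $w$. It follows that $f$ agrees on all four faces with a single function $g$, which is constant or a coordinate $x_i$. These faces contain every vertex except the antipode $v$ of $w$. As $v$ has two zeros and two ones, it has neighbours $v^-<v<v^+$ with $g(v^-)=g(v^+)$. By monotonicity $f(v)=g(v)$. So $f=g$ is degenerate, a contradiction.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Corollary~\ref{coind} the $\omega$-categories with complete Segal nerve are the coinductive ones, and by Proposition~\ref{reconstruct} the nerve identifies them with the complete Segal cubical animae. The assertion about cubes without connections is Lemmas~\ref{two} and~\ref{three}.
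\end{proof}

Define the suspension of a cubical anima by the pushout in (G2), with $\square^1$ in place of $[1]$. Then $\ac$ takes $\Sigma^j\square^1\to\Sigma^j\square^0$ to the degeneracy $D_{j+1}\to D_j$, so we can also read off the image in each finite dimension.

\begin{cor}
The cubical Rezk nerve identifies $\Cat_n$ with the complete Segal cubical animae that are local for $\Sigma^j\square^1\to\Sigma^j\square^0$ for all $j\geq n$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The nerve is not fully faithful on all of $\Cat_\omega$. Otherwise the counits $\epsilon_m$ would be equivalences and every nerve would be complete Segal. By Corollary~\ref{coind} every $\omega$-category would then be coinductive, which the walking coinductive isomorphism is not.
\item Lemma~\ref{contract} uses both connections. We have not decided whether one of them suffices for all $n$.
\end{enumerate}
\end{rem}

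\end{document}
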